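# The least-action law for tunnelling centres in Lennard-Jones clusters of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for two-level systems in model glasses estimate the tunnelling amplitude from the classical action along one path in configuration space. The theorems behind this estimate require the number of atoms $N$ to stay fixed as $\hbar\to0$. We prove that, for the exact imaginary-time amplitude of a Lennard-Jones cluster, the least action gives the tunnelling exponent with an error $O(\hbar^{1/8})$ that is independent of $N$. The result holds for free clusters at their global minimum, and for arbitrary local minima when the atoms outside the centre are confined to cells. No vibrational gap is assumed. We also prove that a bounded number of moving atoms gives the exponent to any prescribed accuracy, and that a boundary at distance $R$ changes it by $O(1/R)$.

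## I. Introduction

Below a few kelvin a glass stores more heat, and conducts it less well, than a crystal of the same composition (Zeller and Pohl 1971). The accepted explanation is that small groups of atoms tunnel between neighbouring minima of the potential energy (Anderson, Halperin and Varma 1972; Phillips 1972). Each such two-level system is characterised by the energy difference $\Delta$ of its minima and by a tunnelling splitting $\delta$.

These centres have been sought numerically in periodic samples (Heuer and Silbey 1993) and in free Lennard-Jones clusters of up to 42 atoms (Daldoss, Pilla and Viliani 1997). The latter authors collected thousands of double wells and found that about fifteen atoms typically take part. They selected candidates by the WKB law along the least action path, whose exponential part is

$$\delta\sim e^{-S/\hbar},\qquad S=\min_{\text{paths}}\int\sqrt{2m(V-E_0)}\;dl. \tag{1}$$

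They left open how far (1) can be trusted in many dimensions, and how much the results depend on the boundary. Later searches in larger glasses still reduce the problem to a single path (Khomenko et al. 2020). Instanton methods add the harmonic fluctuations around it (Richardson and Althorpe 2011).

For fixed $N$ and $\hbar\to0$, the exponent in (1) is a theorem (Simon 1984; Helffer and Sjöstrand 1984). The proofs treat the zero-point energy as small compared with the barrier. In a cluster, however, the zero-point energy is of order $N\hbar$, while the barrier of a local rearrangement stays of the order of the pair well depth. A single argon bond already carries about 0.15 of that depth.

Estimates uniform in the dimension are known mainly for single wells and convex potentials (Helffer and Sjöstrand 1992; Sjöstrand 1993; Matte and Møller 2005). For double wells they are known for discretisations of a field in a fixed finite volume (Di Gesù and Le Peutrec 2017; Brooks and Di Gesù 2021; see also Aida 2012). To our knowledge none covers a local centre in an arbitrarily large system with a singular, long-range, non-convex interaction.

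The lowest excitations of a large cluster are rotations and sound waves, so its spectral gap need not be the splitting of any centre. We therefore work with the kernel $K(x,y)=\langle y|e^{-\beta H/\hbar}|x\rangle$ at imaginary time $\beta$. For two symmetric wells, $K(x,y)/K(x,x)$ is essentially $\tanh(\beta\delta/2\hbar)$. This is how splittings are extracted from path-integral simulations (Ceperley and Jacucci 1987; Mátyus, Wales and Althorpe 2016; Vaillant, Wales and Althorpe 2018).

The present work goes beyond the earlier results in two respects.

First, it is uniform in the size of the cluster. For a global minimum $x$ and a rearrangement $y$ of boundedly many atoms with bounded action, we prove

$$\Big|\hbar\ln\frac{K(x,y)}{K(x,x)}+\text{(least action from $x$ to $y$ in time $\beta$)}\Big|\le C\hbar^{1/8},$$

with $C$ independent of $N$. All atoms are quantum and the potential is not truncated. Theorem 1 contains this statement and its version for metastable minima.

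Second, it is local. Theorem 2 bounds the influence of the boundary. Theorem 3 recovers the exponent $S$ of (1) for double wells in which every atom may move.

The use of Brownian bridges follows Simon (1984). We combine it with contours in the manner of Peierls (1936), chosen to control local accumulations of atoms as in Ruelle (1970), and with the transport inequality of Talagrand (1996).

## II. Analytical procedures

### A. Configurations and paths of Ar$_N$ clusters

We take the atomic mass, the well depth and the dimer length as units. Then $\hbar\approx0.026$ for argon, and

$$H=-\frac{\hbar^2}{2}\nabla^2+V,\qquad V(z)=\sum_{i<j}\varphi(z_i-z_j),\qquad \varphi(p)=|p|^{-12}-2|p|^{-6}.$$

Atoms are labelled. A configuration is *$s$-separated* if all its interatomic distances are at least $s$. Fix an $r_0$-separated configuration $x$, with $r_0\le1$, and put $a=r_0/4$. We write $z=x+u$, and $|u|$ for the Euclidean norm in $\mathbb R^{3N}$. The vector $u_\Lambda$ equals $u$ on a set of atoms $\Lambda$ and vanishes elsewhere.

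A rearrangement is a displacement $v$ that vanishes outside a nonempty *core* $I$ of at most $n$ atoms. Each $u_i$ is restricted by Dirichlet walls to a closed convex cell $\Omega_i$, which contains the balls of radius $\eta$ about $0$ and $v_i$. The choice $\Omega_i=\mathbb R^3$ is allowed. Put $W(u)=V(x+u)-V(x)$ on $\Omega=\prod_i\Omega_i$, and $W=+\infty$ elsewhere.

We assume that, for some $0\le\theta\le B$,

$$W(u)\ge-B-\frac{|u|^2}{4\beta^2}\ \text{ for all }u,\qquad W(u)\ge-\theta-\frac{|u|^2}{4\beta^2}\ \text{ if }u_I=0. \tag{H}$$

For $w\in\{0,v\}$ the least action is

$$A(w)=\inf_{h(0)=0,\ h(\beta)=w}\Big[T(h)+\int_0^\beta W(h)\,d\tau\Big],\qquad T(h)=\frac12\int_0^\beta|\dot h|^2d\tau .$$

We assume $A(v)\le A_0$, with $A_0\ge0$. Note that $A(0)\le0$. Unless stated otherwise, constants $c,C$ depend only on $r_0,\eta,n,\beta,B,A_0$. They never depend on $N$, $x$ or $\hbar$.

Two elementary estimates will be used throughout:

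- For $k\le3$ and $|p|\ge s$, one has $|\nabla^k\varphi(p)|\le C_s|p|^{-6-k}$.
- For $q>3$, the sum of $|p-p_j|^{-q}$ over $s$-separated points $p_j$ at distance at least $R\ge s$ from $p$ is at most $C_{s,q}R^{3-q}$.

In particular, the Hessian of $V$ has norm at most $C_s$ at every $s$-separated configuration.

Hypothesis (H) holds in the following two situations.

**(i) A free cluster at a global minimum.** Take $\Omega=\mathbb R^{3N}$, $B=\theta=0$ and any $\beta$. One may take $r_0=0.68$ for every $N$ (Yuhjtman 2015; see Kiessling and Wales 2025).

**(ii) Any local minimum, however marginal.** Outside the core take $\Omega_i$ to be the ball of radius $\eta\le a$ about $0$. The core cells are arbitrary. At $x$ the gradient vanishes and the Hessian is nonnegative, so Taylor's formula gives $W(u)\ge-C\eta|u|^2$ when $u_I=0$. Moving the core then lowers the energy by at most $Cn^2$, since the other atoms remain $r_0/2$-separated. Here $C$ depends only on $r_0$. Thus (H) holds with $\theta=0$ and $B=Cn^2$ once $\eta\le1/(4C\beta^2)$.

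Let $b=(b_i)$ be independent Brownian bridges on $[0,\beta]$, from $0$ to $0$, with variance parameter $\hbar$. By the Feynman–Kac formula, $K(x,x+w)$ equals a factor independent of $w$ times

$$Z(w)=e^{-|w|^2/2\beta\hbar}\;\mathbb E\exp\Big[-\frac1\hbar\int_0^\beta W\Big(\frac{\tau w}{\beta}+b(\tau)\Big)d\tau\Big]. \tag{2}$$

**Lemma 1.** *Let $|u|^2\le Q_0$, and let $s$ be the smallest distance in $x+u$. Then $V(x+u)-V(x)\ge\varphi(s)-C$. If $s\ge s_0$, then $|\nabla V(x+u)|\le C_{s_0}$. The constants may depend on $Q_0$.*

*Proof.* The components of $f=\nabla V(x)$ are bounded. For a small constant $t$ we therefore have $W(-tf)\le-t|f|^2+Ct^2|f|^2$, and (H) gives $|f|\le C$.

At most $Q_0/a^2$ atoms have $|u_i|\ge a$. Let $u'$ be $u$ with these displacements set to zero. The segment from $x$ to $x+u'$ is $r_0/2$-separated, so both $|V(x+u')-V(x)|$ and $|\nabla V(x+u')|$ are bounded.

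Passing from $u'$ to $u$ affects only pairs that contain one of these boundedly many atoms. Before the change, their energies and forces are absolutely summable with bounded sums. After it, the negative parts of their energies still have a bounded sum, and so do their forces if $s\ge s_0$. Finally, either the closest pair is among them, or $s\ge r_0/2$ and $\varphi(s)\le C$. ∎

### B. Cutting the cluster in two

For any set of atoms $\Lambda$,

$$W(u)=W(u_\Lambda)+W(u_{\Lambda^c})+X_\Lambda(u),\qquad X_\Lambda=\sum_{i\in\Lambda,\ j\notin\Lambda}c_{ij}, \tag{3}$$

whenever the terms

$$c_{ij}=\varphi(z_i-z_j)-\varphi(z_i-x_j)-\varphi(x_i-z_j)+\varphi(x_i-x_j)$$

are finite. If $|u_i|,|u_j|\le a$, then

$$|c_{ij}|\le C|u_i||u_j||x_i-x_j|^{-8}. \tag{4}$$

**Lemma 2.** *Let $m_i\ge0$ satisfy $\sum m_i^2\le Q_0$, and let numbers $d_i$ satisfy $|d_i-d_j|\le\lambda|x_i-x_j|$. For $R\ge C$ there is $r\in[R/2,R]$ such that $\Lambda=\{i:d_i\le r\}$ has $|X_\Lambda(u)|\le C/R$ whenever $|u_i|\le m_i$ for all $i$. Here $C$ depends only on $r_0,Q_0,\lambda$.*

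*Proof.* Let $k\le Q_0/a^2$ be the number of atoms with $m_i\ge a$. Discard the values of $r$ within $R/(8k+8)$ of the $d_i$ of any such atom. A set of measure at least $R/4$ remains.

For the remaining $r$, a pair that crosses the cut and contains such an atom has $|x_i-x_j|\ge cR$. These pairs contribute at most $CR^{-3}$.

Any other pair crosses the cut for a set of $r$ of measure at most $\lambda|x_i-x_j|$. The average over $r$ of the bounds (4), with $m_i$ in place of $|u_i|$, is therefore at most

$$\frac CR\sum_{i\ne j}m_im_j|x_i-x_j|^{-7}\le\frac CR\sum_im_i^2 .$$

Choose an $r$ that does no worse than the average. ∎

### C. Least action path

For a continuous path $u$ starting at $0$, let $m_i=\max_\tau|u_i(\tau)|$. Let $\nu_i$ be the largest number of non-overlapping time intervals across each of which $u_i$ changes by at least $a$. Let $\kappa_i$ be the Hölder constant of exponent $1/3$ of $b_i$. We measure the sizes of the path and of the noise by

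$$Q(u)=\sum_i\Big(\nu_i+\frac{m_i^2}{a^2}\Big),\qquad \mathcal N(b)=\sum_i(\kappa_i^2+\kappa_i^3).$$

By Brownian scaling, $\mathbb E\,\mathcal N(b_\Lambda)\le C\hbar|\Lambda|$ for $\hbar\le1$. Put $A_1=A_0+\beta B+1$.

**Lemma 3.** *Let $h$ go from $0$ to $w\in\{0,v\}$, let $b$ be any continuous loop at $0$, and put $u=h+b$. With $T=T(h)$ and $\mathcal N=\mathcal N(b)$,*

$$Q(u)\le C(T+\mathcal N), \tag{5}$$

$$T+\textstyle\int W(u)\ge\frac12T-C-C\mathcal N, \tag{6}$$

$$T+\textstyle\int W(u)\ge A(w)-C(\sqrt{\mathcal N}+\mathcal N). \tag{7}$$

*There is a constant $r_1>0$ such that every $h$ of action at most $A_1$ has $T\le C$ and keeps $x+h$ $r_1$-separated.*

*Proof.* We have $|h_i(\tau)|^2\le2\tau T(h_i)$ and $|b_i|\le C\kappa_i$, which bounds $\sum m_i^2$. Across an interval counted by $\nu_i$, either $h_i$ or $b_i$ changes by at least $a/2$. An interval of the first kind contributes at least $a^2/8\beta$ to $T$. One of the second kind has length at least $(a/2\kappa_i)^3$. This proves (5).

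Since $\int|h|^2\le\beta^2T$, we have $\int|u|^2\le2\beta^2T+C\mathcal N$. Then (H) gives (6).

By (6), there is $T_0$ such that $T+\int W(u)>A_1$ if $T>T_0$ and $\mathcal N\le1$. Also by (6), inequality (7) holds whenever $\mathcal N$ exceeds any fixed constant $c_1>0$. It remains to treat $T\le T_0$ and $\mathcal N\le c_1\le1$, with $u$ in $\Omega$ at all times.

Let $\tilde h$ be the nearest-point projection of $h$ on $\Omega$. It has the same endpoints, and it satisfies $T(\tilde h)\le T$ and $|\tilde h-u|\le|b|$. Both $|u|$ and $|\tilde h|$ are bounded, so Lemma 1 applies. Take $r_1<r_0/3$ small, and then $c_1$ so small that $|b|\le r_1/4$.

Suppose that some distance in $x+\tilde h$ falls below $r_1$. There is then a time interval, of length $t$ say, during which it goes from $2r_1$ to $r_1$ without exceeding $2r_1$. This requires $T\ge r_1^2/4t$. During that interval the same distance in $x+u$ is at most $3r_1$. By Lemma 1,

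$$T+\textstyle\int W(u)\ge\dfrac{r_1^2}{4t}+t\,\varphi(3r_1)-C\ge c\,r_1^{-5}-C .$$

These constants do not depend on $r_1$. We fix $r_1$ so that the last expression exceeds $A_1$.

Otherwise the segment from $x+\tilde h$ to $x+u$ is always $r_1/2$-separated. Lemma 1 then gives $|W(u)-W(\tilde h)|\le C\sqrt{\mathcal N}$, and (7) follows from the definition of $A(w)$. Taking $b=0$ gives the last assertion. ∎

**Lemma 4.** *For $w\in\{0,v\}$ and $R\ge C$ there is a path $g$ from $0$ to $w$ that moves only atoms within distance $R$ of the core sites, and whose action is at most $A(w)+\beta\theta+C/R\le A_1$.*

*Proof.* Take $h$ with action at most $A(w)+1/R$. By Lemma 3, $\sum m_i^2\le C$. Apply Lemma 2 with $d_i$ the distance from $x_i$ to the core sites, and put $g=h_\Lambda$. The loop $h_{\Lambda^c}$ vanishes on the core, so by (H) its action is at least $-\beta\theta$. Now use (3). ∎

We also need Talagrand's inequality, in the form valid on any abstract Wiener space (Talagrand 1996; Feyel and Üstünel 2004). Let $\mathsf P$ be the law of $b$. For every probability $\mu$ of finite relative entropy, there is a coupling of $b\sim\mathsf P$ and $b'\sim\mu$ with $\mathbb E\,T(b'-b)\le\hbar\,\mathrm{Ent}(\mu|\mathsf P)$. The following dual form is standard (compare Bobkov and Götze 1999).

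**Lemma 5.** *Let $F>-\infty$ be measurable and $G$ integrable. Suppose $T(g)+F(b+g)\ge G(b)$ for all loops $b$ and all finite-energy loops $g$ at $0$. Then $\mathbb E\,e^{-F/\hbar}\le e^{-\mathbb EG/\hbar}$.*

*Proof.* Take $\mu$ proportional to $e^{-F/\hbar}1_{\{|F|\le k\}}\mathsf P$. Then

$$-\hbar\ln\mathbb E\big[e^{-F/\hbar}1_{\{|F|\le k\}}\big]=\mathbb E_\mu F+\hbar\,\mathrm{Ent}(\mu|\mathsf P)\ge\mathbb E\big[F(b')+T(b'-b)\big]\ge\mathbb EG .$$

Let $k\to\infty$. ∎

### D. Contours

Lemma 2 cannot be applied to a quantum path, because $\sum m_i^2$ is then of order $N\hbar$. Moreover, when $N$ is large enough some atoms will stray far from their sites. We therefore let the path itself select the cut.

From now on $\hbar$ is small, and

$$\ell=\hbar^{-1/4},\qquad \epsilon=\hbar^{1/8}=\ell^{-1/2}=(\hbar\ell^3)^{1/2}.$$

Divide space into half-open cubes of side $\ell$. Two cubes are adjacent if their closures touch. The *seeds* are the at most $27n$ cubes that meet the closed balls of radius $\ell$ about the core sites.

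A *contour* $\mathcal C$ is a finite set of cubes that contains the seeds, and each of whose connected components contains a seed. The usual count of connected sets in a graph of bounded degree shows that at most $C^j$ contours have $|\mathcal C|=j$ cubes.

Let $d(p)$ be the distance from a point $p$ to the union of the cubes of $\mathcal C$. For an integer $r\in[\ell/3,2\ell/3]$ put $\Lambda=\{i:d(x_i)\le r\}$. Then $I\subset\Lambda$ and $|\Lambda|\le C\ell^3|\mathcal C|$.

Call an atom *loud* if $m_i\ge a$, and *quiet* otherwise. We consider three conditions on a path.

**(In)** Every loud atom of $\Lambda$ stays in $\{d\le\ell/6\}$.

**(O1)** For all $\tau$ and all $p$ with $d(p)\le5\ell/6$,
$$\sum_{j\notin\Lambda\ \text{loud}}|p-z_j(\tau)|^{-6}\le C_1\ell^{-6}.$$

**(O2)**
$$\sum_{j\notin\Lambda\ \text{quiet}}m_j^2\,\big(1+d(x_j)-r\big)^{-5}\le C_1|\mathcal C|/\ell .$$

The first condition involves only the atoms of $\Lambda$. The other two involve only the atoms outside it.

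**Lemma 6.** *For a suitable constant $C_1$, every continuous path starting at $0$ admits a pair $(\mathcal C,r)$ that satisfies (In), (O1), (O2) and*

$$|\mathcal C|\le27n+216\,Q(u_\Lambda). \tag{8}$$

*Proof.* Let each quiet atom place a charge $m_i^2/a^2$ in the cube of its site. Let each loud atom place a unit charge in every cube that it visits. A trajectory is covered by $\nu_i+1$ balls of radius $a$, so a loud atom places at most $8(\nu_i+1)$ units.

A cubic block of $k^3$ cubes is *heavy* if its charge is at least $k^3$. A cube is *bad* if it is a seed or belongs to a heavy block. Let $\mathcal C$ be the union of the components of the set of bad cubes that contain seeds. Every point with $0<d<\ell$ then lies in a cube that is not bad.

The cubes visited by a loud atom are bad and connected. Hence a loud atom either stays in $\mathcal C$ or stays in $\{d\ge\ell\}$. This gives (In) for every $r$. It also shows that the charge of $\mathcal C$ is at most $8Q(u_\Lambda)$.

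Select disjoint heavy blocks in $\mathcal C$ greedily, in order of decreasing size. Their threefold enlargements cover all the heavy blocks in $\mathcal C$. This gives (8).

For (O1), suppose that a ball of radius $R$ about $p$ contains a loud outside atom at time $\tau$. Then $R\ge\ell/6$, and the ball contains a point with $0<d<\ell$. It therefore lies in a block of at most $C(R/\ell)^3$ cubes that is not heavy. So it contains at most $C(R/\ell)^3$ loud atoms. Summing over dyadic $R$ gives (O1).

For (O2), atoms with $d(x_j)\ge\ell$ contribute at most $C\sum_j d(x_j)^{-5}\le C|\mathcal C|\ell^{-2}$. The other outside atoms have their sites in at most $26|\mathcal C|$ cubes, each of charge below one. For each of these atoms, the weight in (O2), summed over the integers $r<d(x_j)$, is bounded. The average over $r$ of their contribution is thus at most $C|\mathcal C|/\ell$, and some $r$ satisfies (O2). ∎

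**Lemma 7.** *If (In), (O1) and (O2) hold, then at all times*

$$|X_\Lambda(u)|\le C\epsilon\,\big(Q(u_\Lambda)+|\mathcal C|\big). \tag{9}$$

*Proof.* For $i\in\Lambda$, both $x_i$ and $z_i$ lie in $\{d\le5\ell/6\}$. By (O1) at times $0$ and $\tau$, the pairs with $j$ loud contribute at most $C|\Lambda|\ell^{-6}\le C|\mathcal C|\ell^{-3}$.

If $i$ is loud and $j$ is quiet, the four distances in $c_{ij}$ are at least $\ell/6-a$. These pairs contribute at most $C\ell^{-3}$ for each loud $i$, and there are at most $Q(u_\Lambda)$ such atoms.

For the quiet pairs, note that $\sum_{i\in\Lambda}|x_i-x_j|^{-8}\le C(1+d(x_j)-r)^{-5}$. By (4), the Cauchy–Schwarz inequality and (O2), they contribute at most $C\,Q(u_\Lambda)^{1/2}(|\mathcal C|/\ell)^{1/2}$. ∎

## III. Results

### A. Tunnelling amplitude

**Theorem 1.** *Assume (H) and $A(v)\le A_0$. There are $C$ and $\hbar_0>0$, depending only on $r_0,\eta,n,\beta,B,A_0$, such that for every $N$ and all $\hbar\le\hbar_0$,*

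$$\Big|\hbar\ln\frac{K(x,x+v)}{K(x,x)}+A(v)-A(0)\Big|\le C\hbar^{1/8}+\beta\theta. \tag{10}$$

In both situations (i) and (ii) of Section II A we have $\theta=0$. In situation (i) also $A(0)=0$.

*Proof.* For a pair $(\mathcal C,r)$ define

$$Y(\mathcal C,r)=\mathbb E\Big[1_{\rm (O1),(O2)}\exp\Big(-\frac1\hbar\int W(b_{\Lambda^c})\Big)\Big].$$

This quantity contains the extensive zero-point energy, and it is the same for $w=0$ and $w=v$. We bound $Z(w)$ from both sides in terms of it, and never need to evaluate it.

*Lower bound.* Fix $(\mathcal C,r)$, and take $g$ from Lemma 4 with $R=\ell$. It moves only atoms whose sites lie in the seeds. By Lemma 3 it has bounded kinetic energy and bounded displacement, and it is $r_1$-separated.

Let $\mathcal G$ be the event that $\kappa_i\le C\sqrt\hbar$ for all $i\in\Lambda$. We choose the constant so that $\mathsf P(\mathcal G)\ge2^{-|\Lambda|}$. Choose $s=O(\sqrt\hbar)$ such that $|b_i|\le s\eta$ on $\mathcal G$ for all $i\in\Lambda$, and put

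$$g'=(1-s)g+s\,\tau w/\beta .$$

By convexity, $T(g')\le T(g)+Cs$. On $\mathcal G$ the path $g'+b_\Lambda$ has the following properties.

- It lies in $\Omega$, again by convexity.
- It satisfies (In), and by (5) it has $Q\le C|\mathcal C|$.
- Each of its atoms is within $C\sqrt\hbar$ of its position on $g$, and $|g'+b_\Lambda-g|^2\le C\hbar|\Lambda|\le C\epsilon^2|\mathcal C|$.

Lemma 1 and the Hessian bound now give $W(g'+b_\Lambda)\le W(g)+C\epsilon|\mathcal C|$.

In (2), shift the bridges of $\Lambda$ so that they are centred on $g'$. By the Cameron–Martin formula, this replaces $e^{-|w|^2/2\beta\hbar}$ by $e^{-T(g')/\hbar}e^{\xi(b)}$, with $\xi$ linear in $b$. The event $\mathcal G$ is symmetric under $b\to-b$, so $\mathbb E[1_{\mathcal G}e^\xi]\ge2^{-|\Lambda|}$. Restrict the inside bridges to $\mathcal G$ and the outside bridges to (O1) and (O2). Using (3) and (9), we obtain

$$Z(w)\ge Y(\mathcal C,r)\exp\Big[-\frac{A(w)+\beta\theta+C_2\epsilon|\mathcal C|}{\hbar}\Big]. \tag{11}$$

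*Upper bound.* By Lemma 6, $Z(w)$ is at most the sum over $(\mathcal C,r)$ of the contributions of the paths that satisfy (In), (O1), (O2) and (8). Let $M$ be a constant, to be fixed below. On these paths, (3), (8) and (9) give

$$\int W(u)\ge\int W(u_{\Lambda^c})+\int W(u_\Lambda)-M'\epsilon\,Q(u_\Lambda)+(M-C)\epsilon|\mathcal C|-27nM\epsilon, \tag{12}$$

where $M'=C+216M$. We now drop the restrictions on the inside path, so that the integral factorises. The outside factor is $Y(\mathcal C,r)$.

For the inside factor, add $s$ times (6) to $1-s$ times (7), with $s$ a sufficiently large constant multiple of $M'\epsilon$. For small $\hbar$ we have $s\le1$. By (5), the term $sT/2$ absorbs the kinetic part of $M'\epsilon Q$. Hence, for $h$ and $b$ supported in $\Lambda$,

$$T(h)+\int W(h+b)-M'\epsilon\,Q(h+b)\ge A(w)-C_M\epsilon-C(\sqrt{\mathcal N}+\mathcal N).$$

The last constant does not depend on $M$. For $h=\tau w/\beta+g$ with $g$ a loop, $T(h)=|w|^2/2\beta+T(g)$, so this is the hypothesis of Lemma 5. Moreover $\mathbb E(\sqrt{\mathcal N}+\mathcal N)\le C\epsilon|\mathcal C|$. Together with (12), this yields

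$$Z(w)\le\sum_{\mathcal C,r}Y(\mathcal C,r)\exp\Big[-\frac{A(w)-C_M\epsilon+(M-C_3)\epsilon|\mathcal C|}{\hbar}\Big], \tag{13}$$

with $C_3$ independent of $M$.

*Comparison.* Take $M=C_2+C_3+1$. In (13), bound each $Y$ by means of (11) for an endpoint $w'\in\{0,v\}$. Then

$$\frac{Z(w)}{Z(w')}\le\exp\Big[-\frac{A(w)-A(w')-\beta\theta-C\epsilon}{\hbar}\Big]\sum_{j\ge1}\ell\,C^je^{-j\epsilon/\hbar}.$$

Since $\epsilon/\hbar=\hbar^{-7/8}$, the sum is below one for small $\hbar$. The choices $(w,w')=(v,0)$ and $(0,v)$ give (10). ∎

Thus, when $\theta=0$, all fluctuations and entropy barriers together change the least-action estimate by a factor between $\exp(-C\hbar^{-7/8})$ and $\exp(C\hbar^{-7/8})$, however many atoms the cluster contains.

### B. Boundary effects

**Theorem 2.** *Consider two clusters that satisfy the hypotheses of Theorem 1 with the same constants and $\theta=0$. Suppose that they have the same core and the same $v$, and the same sites and cells within distance $2R$ of the core, where $R\ge C$. Then for $\hbar\le\hbar_0$ their values of $\hbar\ln[K(x,x+v)/K(x,x)]$ differ by at most $C(R^{-1}+\hbar^{1/8})$.*

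*Proof.* For $w\in\{0,v\}$, take the path $g$ of Lemma 4 in one cluster and use it in the other. Its energy changes only through interactions with atoms at distance at least $R$ from the moving sites. At most $CR^3$ atoms move and $\sum m_i^2\le C$, so the change is at most $CR^{-4}\sum_i m_i\le CR^{-5/2}$.

Exchanging the two clusters shows that their values of $A(w)$ differ by at most $C/R$. Apply Theorem 1 to both. ∎

Beyond distance $2R$ the two clusters may differ in size, shape and structure. One may end in a free surface where the other continues.

### C. Double-well potentials

In a real double well every atom moves a little, so the second minimum does not have a finite core. We now remove this restriction and connect (10) with (1).

Let $x$ be an $r_0$-separated lowest point of $V$ in the allowed region $x+\Omega$. It may be a global minimum of a free cluster, or the lower minimum of a double well isolated by the cells. Let $y=x+v$ be the other minimum, with no restriction on the support of $v$. As before, each cell contains the balls of radius $\eta$ about $0$ and $v_i$. Put

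$$\Delta=W(v),\qquad S=\inf\int\sqrt{2W}\,dl,$$

where the infimum is over paths in $\Omega$ from $0$ to $v$. We assume that $S\le S_0$ and that the infimum is approached by paths of length at most $L$.

Call the double well *symmetric* if $y=Px$, where $P$ combines a permutation $\pi$ of the atoms with an isometry of space, preserves the allowed region, and satisfies $P^2=1$. In that case $\Delta=0$. For a configuration $x'$ define

$$\delta_\beta(x')=\frac\hbar\beta\ln\frac{K(x',x')+K(x',Px')}{K(x',x')-K(x',Px')}.$$

The numerator and the denominator are twice the contributions of the even and the odd states to $K(x',x')$. If the spectrum is discrete, $\delta_\beta$ therefore tends, as $\beta\to\infty$, to the splitting between the lowest odd and even levels that have weight at $x'$.

**Theorem 3.** *For every $\alpha\in(0,1]$ there are $\beta$, $n$ and $\hbar_0$, depending only on $\alpha,L,S_0,r_0,\eta$, such that the following holds for every $N$ and all $\hbar\le\hbar_0$.*

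*(a) There is a set $\Lambda$ of at most $n$ atoms such that $y'=x+v_\Lambda$ is joined to $y$ by a segment on which $W\le\Delta+\alpha$, and*

$$S-L\sqrt{2\Delta}-\alpha\le-\hbar\ln\frac{K(x,y')}{K(x,x)}\le S+\alpha .$$

*(b) If the double well is symmetric and $S>\alpha$, there is a configuration $x'$, joined to $x$ by a segment on which $W\le\alpha$, such that*

$$\big|\hbar\ln\delta_\beta(x')+S\big|\le\alpha .$$

*Proof.* Take a path $\gamma$ of length at most $L$ whose WKB integral is at most $S+\alpha/8$. Choose $\beta\ge1$ with $L^2/\beta\le\alpha/8$. Traverse $\gamma$ at speed $(2W+L^2/\beta^2)^{1/2}$. This takes time at most $\beta$, and we spend the remaining time at rest at the starting point. The action is at most

$$\int\sqrt{2W+L^2/\beta^2}\;dl\le S+\alpha/4 .$$

The maximal displacements along $\gamma$ satisfy $\sum m_i^2\le L^2$, by Minkowski's inequality. For $\zeta\le a$, let $J$ consist of the atoms with $m_i>\zeta$ and one further arbitrary atom. Then $|J|\le1+L^2/\zeta^2$.

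In case (a), let $d_i$ be the distance from $x_i$ to the sites of $J$. In case (b), use the smaller of this distance for $i$ and for $\pi(i)$. The latter choice is invariant under $\pi$. It satisfies the Lipschitz condition of Lemma 2, because

$$|x_{\pi(i)}-x_{\pi(j)}|=|y_i-y_j|\le|x_i-x_j|+2L .$$

Lemma 2 now gives a set $\Lambda\supset J$ of at most $n=C|J|R^3$ atoms.

Put $e=v_{\Lambda^c}$, so that $|e_i|\le\zeta$. Since $x$ is a local minimum, Taylor's formula gives $W(se)=s^2q+O(\zeta L^2)$ for $0\le s\le1$, with $q\ge0$. Hence $W(se)\le W(e)+C\zeta L^2$. Apply (3) to $v$ and to $v_\Lambda+se$, and use $W\ge0$. This gives

$$W(se)\le\Delta+\sigma,\qquad W(v_\Lambda+se)\le\Delta+\sigma,\qquad \sigma=C(R^{-1}+\zeta L^2), \tag{14}$$

where $C$ depends only on $r_0$ and $L$. Choose $\zeta$ and $R$ so that $3\beta\sigma+L\sqrt{2\sigma}\le\alpha/8$.

Let $x'=x+te$, with $t=0$ in case (a) and $t=1/2$ in case (b). We apply Theorem 1 with reference configuration $x'$, core $\Lambda$ and rearrangement $v_\Lambda$. The configuration $x'$ is $r_0/2$-separated. Hypothesis (H) holds with $B=1$ and $\theta=W(te)\le\sigma$. Write $A'$ for the corresponding least actions. Then $-\beta\sigma\le A'(0)\le0$.

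Along the trial path $\gamma_\Lambda+te$, equation (3) gives $W\le W(\gamma)+W(te)+2C/R$. After enlarging the constant in (14) if necessary, we obtain

$$A'(v_\Lambda)\le S+\alpha/4+\beta\sigma .$$

Conversely, $T+\int W\ge\int\sqrt{2W}\,dl$ for every path. A path from $x'$ to $x'+v_\Lambda$ extends to a path from $x$ to $y$ by adding the two segments in (14), whose total length is $|e|\le L$. Therefore

$$A'(v_\Lambda)\ge S-L\sqrt{2(\Delta+\sigma)}-\beta\sigma .$$

For small $\hbar$, Theorem 1 now gives

$$S-L\sqrt{2\Delta}-\frac\alpha2\le-\hbar\ln\frac{K(x',x'+v_\Lambda)}{K(x',x')}\le S+\frac\alpha2. \tag{15}$$

This proves (a).

In case (b), the linear part of $P$ sends $v$ to $-v$. Since $\Lambda$ is invariant under $\pi$, it also sends $e$ to $-e$. Hence $Px'=y-e/2=x'+v_\Lambda$. For small $\hbar$ the ratio $\rho$ of kernels in (15) is at most $1/2$, so

$$2\hbar\rho/\beta\le\delta_\beta(x')\le4\hbar\rho/\beta .$$

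Since $\hbar\ln\hbar\to0$, (b) follows from (15). ∎

## IV. Conclusions and perspectives

We have shown that the least action gives the tunnelling exponent of a Lennard-Jones cluster, with an error that vanishes with $\hbar$ uniformly in the number of atoms. The smallness of $N\hbar$, on which fixed-dimension arguments rely, is not needed. Neither is a vibrational gap or any crystalline order.

For centres of bounded action and path length, a bounded number of moving atoms gives the exponent to any prescribed accuracy, up to the term $L\sqrt{2\Delta}$ when the wells are asymmetric. This agrees with the saturation of the participation number seen by Daldoss et al. (1997). A boundary at distance $R$ from the core changes the exponent by $O(1/R)$.

The results have the following limits.

- They concern the exponent. The prefactor is bounded independently of $N$ but is not determined.
- The power $1/8$ has not been optimised. The constants have not been evaluated, so no numerical error bar for argon is claimed.
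- The imaginary time may be arbitrarily long, but it is fixed before $\hbar\to0$. We have not proved that the limit $\beta\to\infty$, which turns $\delta_\beta$ into a difference of eigenvalues, is uniform in $N$.
- General metastable minima require cells around the atoms outside the core, and these cells shrink as $\beta$ grows.

Natural next steps are to remove the last two restrictions and to treat periodic boxes.
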